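\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[2D EULER: SMOOTH WAVES NEAR POISEUILLE FLOW]{A SHORT CONSTRUCTION OF SMOOTH TRAVELING WAVES\\ NEAR POISEUILLE FLOW FOR THE 2D EULER EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Castro and Lear proved that the 2D Euler equation has nontrivial traveling waves, with speed of order one, whose vorticity is Lipschitz and arbitrarily close to that of the Poiseuille flow in $H^s$, $s<3/2$. We give a short proof of their theorem. It also produces $C^\infty$ waves, with any admissible period and with speed near any given number in $(0,1)$.
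\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Let $\Omega=\T\times[-1,1]$, where $\T=\R/2\pi\mathbb{Z}$. An ideal fluid in this channel obeys the Euler equation
\begin{equation}\label{euler}
\pa_t\bu+(\bu\cdot\nabla)\bu=-\nabla p,\qquad \nabla\cdot\bu=0,\qquad u_2\big|_{y=\pm1}=0.
\end{equation}
The speed of a wave depends on the frame of reference, which we fix by prescribing the flux:
\begin{equation}\label{flux}
\int_{-1}^1u_1(x,y,t)\,dy=\frac23.
\end{equation}
One solution is the Poiseuille flow $(y^2,0)$, whose vorticity $\omega=\pa_xu_2-\pa_yu_1$ equals $-2y$. A \emph{traveling wave} with speed $c$ is a solution of the form $\bu(x-ct,y)$. It is \emph{nontrivial} if $u_1$ depends on $x$. Our purpose is to give a short proof of the following result.

\begin{theorem}\label{thmbasic}
Let $0\le s<3/2$, $\epsilon>0$ and $c_0\in(0,1)$, and let $m\ge1$ be an integer. Then \eqref{euler}--\eqref{flux} has a nontrivial traveling wave $\bu\in C^\infty(\Omega)$, of minimal period $2\pi/m$ in $x$, whose vorticity and speed satisfy
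\[
\|\omega+2y\|_{H^s(\Omega)}<\epsilon,\qquad |c-c_0|<\epsilon.
\]
\end{theorem}

\begin{remark}
The theorem of Castro and Lear \cite[Theorem 1.1]{CL} gives nontrivial waves with the same bound on the vorticity, with $\omega\in W^{1,\infty}(\Omega)$, and with speed of order one. Their waves bifurcate in the mode $m=1$ and their speed tends to $1/4$. So the case $m=1$, $c_0=1/4$ above contains their theorem, including the fact that the speed stays away from zero. The existence of smooth waves is expected in \cite{CL} but is not proved there.
\end{remark}

\subsection{Motivation and background}

Nontrivial traveling waves near a shear flow are an obstruction to inviscid damping, and their existence depends on the norm in which the distance is measured. For the Couette flow, Bedrossian and Masmoudi \cite{BM} proved damping of Gevrey perturbations on $\T\times\R$. In the channel, Lin and Zeng \cite{LZ}, building on Li and Lin \cite{LL}, found non-shear steady states in every $H^s$ neighborhood of the vorticity with $s<3/2$, and excluded nearby nontrivial waves for $s>3/2$. Sinambela and Zhao \cite{SZ} extended that construction to a class of monotone flows. Waves with speed of order one near Couette flow were obtained by Castro and Lear \cite{CL0} and, in the infinite channel and by a variational method, by Guo, Luo and Qin \cite{GLQ}.

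For the Poiseuille flow, Coti Zelati, Elgindi and Widmayer \cite{CEW} showed that all traveling waves close to it in $H^s$, $s>5$, are shear flows. Drivas and Nualart \cite{DN} proved rigidity for steady velocities close in $C^2$. They also showed that $C^2$ is sharp by a very short argument: bring the fluid to rest in a thin strip around $y=0$ and place a radial vortex there. That device cannot give speeds of order one when $s>1$. Indeed, the vorticity vanishes in a strip of uniform flow, while $|\omega+2y|\le C\epsilon$. The strip therefore lies in $|y|\le C\epsilon$, where the velocity is $O(\epsilon)$ by \eqref{flux}.

To our knowledge, the only earlier proof for speeds of order one is that of \cite{CL}. It applies the Crandall--Rabinowitz theorem to a nonlocal equation for the level curves of the vorticity. Most of its length goes into the differentiability of that equation, and into an asymptotic analysis of the linearized problem by Frobenius series and a fixed point argument.

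\subsection{Tools and ideas behind the proof}

From \cite{CL} we keep the plateau of constant vorticity around the critical layer, the odd symmetry in $y$, and the use of the speed as bifurcation parameter. From \cite{LL,LZ} we take the plan of solving a semilinear equation for the stream function near a modified shear flow, chosen so that a Schr\"odinger operator has a suitable lowest eigenvalue. The $H^{3/2}$ scaling of the modification is also as in \cite{LZ}.

\medskip
\textit{Step 1: A local equation.} Near a shear flow $(U(y),0)$ we ask the vorticity to be a function of the stream function of the moving frame. This function is different on the two sides of the critical layer $\{U=c\}$, but both versions equal the same constant on the plateau. Together they form one smooth nonlinearity, so the regularity of the functional is immediate, and we do not need the symmetry about the critical layer that is used in \cite{LZ}. Steady flows with a different nonlinearity in different regions appear, for instance, in \cite{FMM,EH}.

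\medskip
\textit{Step 2: A kernel without asymptotics.} This is the main simplification. The linearized equation involves the operator $-\pa_y^2+U''/(U-c)$. Outside the plateau its potential is comparable to $1/(y-y_0)$, where $y_0$ is the height of the critical layer. This function is not integrable on either side of $y_0$. Moving the upper edge of the plateau towards $y_0$ therefore makes the lowest eigenvalue nonnegative, while moving the lower edge towards $y_0$ sends it to $-\infty$. In between it equals $-m^2$. The same logarithmic divergence can be seen in the limiting equation of \cite{CL}. Here only its sign is used, so, in contrast with \cite{CL} and \cite{LZ}, there is no limiting problem to solve and no error term to estimate.

\medskip
\textit{Step 3: The remaining conditions.} Frequencies above $m$ are absent from the kernel because $-m^2$ is the lowest eigenvalue. A Wronskian argument of Sturm type excludes the frequency zero, and transversality follows from $U''\ge0$. The period is fixed along the branch, so the final adjustment of the period in \cite{LZ} is not needed either.

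\medskip
Besides the Crandall--Rabinowitz theorem, we use only textbook facts on Sobolev spaces, the Dirichlet Laplacian and ordinary differential equations.

\subsection{Organization}

Section \ref{s:formulation} defines the shear profile and derives the semilinear equation. Section \ref{s:CR} recalls the bifurcation theorem, whose hypotheses are checked in Sections \ref{s:spaces} and \ref{s:linear}. Section \ref{s:main} completes the proof of Theorem \ref{thmbasic}.

\section{Formulation of the problem}\label{s:formulation}

Fix $c_0\in(0,1)$ and an integer $m\ge1$. Put $y_0=\sqrt{c_0}$ and let $0<\delta<\min\{y_0,1-y_0\}$. No further smallness of $\delta$ is required until Section \ref{s:distance}.

\subsection{The profile function}

Let $\theta$ be a smooth nondecreasing function with $\theta=0$ on $(-\infty,1/2]$ and $\theta=1$ on $[1,\infty)$. For $a,b\in(0,\delta]$, to be chosen in Lemma \ref{l:tuning}, let $U\in C^\infty(\R)$ be the even function determined by
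\begin{equation}\label{profile}
U''(y)=2\,\theta\Big(\frac{y_0-|y|}{a}\Big)+2\,\theta\Big(\frac{|y|-y_0}{b}\Big),\qquad \int_{-1}^1U\,dy=\frac23.
\end{equation}
Then $0\le U''\le2$. For $y\ge0$ we have $U''=2$ outside $(y_0-a,y_0+b)$, and $U''=0$ on the \emph{plateau} $J=(y_0-a/2,y_0+b/2)$. We set
\[
\varpi=-U',\qquad c^*=U(y_0).
\]
Since $0<U'(y)\le2y$ for $y>0$, the function $U-c^*$ vanishes only at $\pm y_0$, and
\begin{equation}\label{slope}
0<\frac{U(y)-c^*}{y-y_0}\le2\qquad\text{for }y\in[0,1]\setminus\{y_0\}.
\end{equation}
For $c$ close to $c^*$ the zeros of $U-c$ lie in $J\cup(-J)$. Hence
\[
Q_c=\frac{U''}{U-c},
\]
understood as zero on $J\cup(-J)$, is smooth in $(c,y)$ and even in $y$.

\subsection{The equation for the traveling waves}

We look for waves $\bu(x-ct,y)$ with
\begin{equation}\label{ansatz}
\bu=(U-\pa_y\phi,\ \pa_x\phi),\qquad \phi\big|_{y=\pm1}=0.
\end{equation}
Such a field is divergence free, is tangent to the walls and satisfies \eqref{flux}. Its vorticity is $\omega=\varpi+\Delta\phi$. If $\phi$ is smooth, then $\bu(x-ct,y)$ solves \eqref{euler} as soon as
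\begin{equation}\label{vorticity}
(u_1-c)\,\pa_x\omega+u_2\,\pa_y\omega=0.
\end{equation}
Indeed, \eqref{vorticity} says that the field $(u_1-c)\pa_x\bu+u_2\pa_y\bu$ is curl free. On the wall $y=1$ its first component is $\frac12\pa_x(u_1-c)^2$, so it has no circulation around the channel. It therefore equals $-\nabla p$ for a pressure $p$ that is periodic in $x$.

\subsection{From a semilinear equation to the Euler equation}

\begin{lemma}\label{l:G}
There are an open interval $I\ni c^*$, a number $z_0>0$ and a smooth function $G(c,y,z)$ on $I\times\R^2$ such that
\begin{equation}\label{Gprop}
G(c,y,0)=\varpi(y),\qquad \pa_zG(c,y,0)=Q_c(y),\qquad G(c,-y,-z)=-G(c,y,z),
\end{equation}
and with the following property. If $c\in I$ and $\phi\in C^\infty(\Omega)$ satisfies $|\phi|<z_0$ and
\begin{equation}\label{semilinear}
\varpi+\Delta\phi=G(c,y,\phi)\quad\text{in }\Omega,\qquad \phi\big|_{y=\pm1}=0,
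\end{equation}
then \eqref{ansatz} is a traveling wave of \eqref{euler}--\eqref{flux} with speed $c$.
\end{lemma}

\begin{proof}
Take a smooth even function $\chi$ that vanishes near $\pm y_0$ and such that $1-\chi$ has compact support in $J\cup(-J)$. If $I$ is small enough, then
\[
\beta_c(y)=\frac{\chi(y)}{c-U(y)}
\]
is smooth and bounded on $I\times\R$. Let $\eta_c$ be the flow of $\beta_c$, and define $G$ by transporting $\varpi$:
\[
\pa_z\eta_c=\beta_c(\eta_c),\qquad \eta_c(y,0)=y,\qquad G(c,y,z)=\varpi(\eta_c(y,z)).
\]
Then \eqref{Gprop} holds, because $\chi U''=U''$, $\beta_c$ is even and $\varpi$ is odd.

Differentiating $\eta_c(y,z+t)=\eta_c(\eta_c(y,t),z)$ at $t=0$ gives $\pa_z\eta_c=\beta_c(y)\,\pa_y\eta_c$. Hence
\[
(c-U(y))\,\pa_zG=\chi(y)\,\pa_yG.
\]
As $\beta_c$ is bounded, there is $z_0>0$ such that $\eta_c(y,z)\in J\cup(-J)$ whenever $y\in\supp(1-\chi)$, $|z|<z_0$ and $c\in I$. At these points $\pa_yG=0$. Therefore
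\[
\pa_yG=(c-U(y))\,\pa_zG\qquad\text{for all }y\in\R,\ |z|<z_0,\ c\in I.
\]
If $\phi$ is as in the statement, then $\omega=G(c,y,\phi)$, and the chain rule gives
\[
\nabla\omega=\pa_zG\;(\pa_x\phi,\ c-U+\pa_y\phi)=\pa_zG\;(u_2,\ c-u_1).
\]
This implies \eqref{vorticity}.
\end{proof}

\section{Bifurcation theory and Crandall--Rabinowitz}\label{s:CR}

We solve \eqref{semilinear} with the following form of \cite[Theorem 1.7]{CR}.

\begin{theorem}\label{th:CR}
Let $X,Y$ be Banach spaces, $I$ an open interval, $c^*\in I$, and $F:X\times I\to Y$ a map of class $C^2$. Write $\cL=D_\phi F[0,c^*]$ and suppose that:
\begin{enumerate}
\item $F[0,c]=0$ for all $c\in I$;
\item the kernel of $\cL$ is spanned by one vector $h^*\ne0$;
\item the image of $\cL$ has codimension one;
\item $\pa_cD_\phi F[0,c^*]h^*$ is not in the image of $\cL$.
\end{enumerate}
Then there is a continuous curve $\sigma\mapsto(\phi^\sigma,c^\sigma)\in X\times I$, defined near $\sigma=0$, such that $F[\phi^\sigma,c^\sigma]=0$, $c^0=c^*$ and $\phi^\sigma=\sigma h^*+o(\sigma)$ in $X$.
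\end{theorem}

\section{Functional setting and regularity}\label{s:spaces}

Define
\begin{align*}
Y&=\{f\in H^2(\Omega):\ f\text{ is odd in $y$, and even and $2\pi/m$-periodic in $x$}\},\\
X&=\{\phi\in Y\cap H^4(\Omega):\ \phi|_{y=\pm1}=0\},
\end{align*}
and
\[
F[\phi,c]=\varpi+\Delta\phi-G(c,y,\phi).
\]
Since $G$ is smooth, $(\phi,c)\mapsto G(c,y,\phi)$ is a smooth map from $C^2(\Omega)\times I$ to $C^2(\Omega)$. Moreover, $H^4(\Omega)\subset C^2(\Omega)\subset H^2(\Omega)$, and $F$ preserves the symmetries by \eqref{Gprop}. So $F:X\times I\to Y$ is smooth. Again by \eqref{Gprop},
\begin{equation}\label{linearization}
F[0,c]=0,\qquad D_\phi F[0,c]=\Delta-Q_c.
\end{equation}

\section{Analysis of the linear operator}\label{s:linear}

Write $Q=Q_{c^*}$, so that $\cL=\Delta-Q$. By \eqref{profile} and \eqref{slope}, $Q\le0$ on $[0,y_0]$, $Q\ge0$ on $[y_0,1]$, and
\begin{equation}\label{Qbound}
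|Q(y)|\ge\frac1{|y-y_0|}\qquad\text{for }y\in[0,y_0-a]\cup[y_0+b,1].
\end{equation}
The lowest Dirichlet eigenvalue of $-\pa_y^2+Q$ on $(0,1)$ is
\begin{equation}\label{rayleigh}
\mu(a,b)=\min\Big\{\int_0^1\big(|w'|^2+Qw^2\big)\,dy:\ w\in H^1_0(0,1),\ \|w\|_{L^2}=1\Big\}.
\end{equation}
It is simple and has an eigenfunction $h$ that is positive on $(0,1)$. We also use the solution $v$ of
\[
v''=Qv\quad\text{on }[0,1],\qquad v(0)=0,\quad v'(0)=1.
\]

\begin{lemma}\label{l:sturm}
The function $v$ is positive on $(0,y_0]$ and has at most one zero in $(y_0,1]$. If $v>0$ on $(0,1)$, then $\mu(a,b)\ge0$.
\end{lemma}

\begin{proof}
The function $U-c^*$ solves the same equation as $v$. Their Wronskian is therefore constant:
\[
(U-c^*)\,v'-U'v=U(0)-c^*<0.
\]
Thus $v(y_0)\ne0$, and $v'$ is positive at each zero of $v$ in $[0,y_0)$ and negative at each zero in $(y_0,1]$. The slopes at consecutive zeros have opposite signs, so each of these two intervals contains at most one zero. In the first interval that zero is $y=0$. This proves the first claim. The second follows by multiplying $-h''+Qh=\mu h$ by $v$ and integrating by parts:
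\[
\mu\int_0^1hv\,dy=-h'(1)\,v(1)\ge0.\qedhere
\]
\end{proof}

\subsection{Finding an element in the kernel}

\begin{lemma}\label{l:tuning}
There are $a,b\in(0,\delta]$ such that $\mu(a,b)=-m^2$.
\end{lemma}

\begin{proof}
We first take $a=\delta$ and find $b$ with $\mu(\delta,b)\ge0$. On $[0,y_0]$ the functions $U'$ and $U-c^*$, and hence $Q$ and $v$, do not depend on $b$. So neither do $A=v(y_0)>0$ and $B=v'(y_0)$. Fix $r\in(0,1-y_0)$ with $|B|r\le A/2$. To the right of $y_0$, the function $v$ is convex for as long as it is positive. Hence $v\ge A/2$ on $[y_0,y_0+r]$, and for $b<r$ the bound \eqref{Qbound} gives
\[
v'(y_0+r)=B+\int_{y_0}^{y_0+r}Qv\,dy\ge B+\frac A2\log\frac rb.
\]
Fix $b\in(0,\delta]$ so small that this is positive. By convexity $v$ then increases on $[y_0+r,1]$. So $v>0$ on $(0,1]$, and $\mu(\delta,b)\ge0$ by Lemma \ref{l:sturm}.

Now we keep this $b$ and let $a$ decrease. On $[y_0,1]$ we have $U'\ge2(y_0-\delta)$, and $Q=0$ on $[y_0,y_0+b/2]$. Thus $Q\le M$ on $[0,1]$, where $M=2/((y_0-\delta)b)$ does not depend on $a$. Taking $w=\sqrt2\sin(\pi y)$ in \eqref{rayleigh} and using \eqref{Qbound}, we obtain
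\[
\mu(a,b)\le\pi^2+M-2\int_0^{y_0-a}\frac{\sin^2(\pi y)}{y_0-y}\,dy\longrightarrow-\infty\qquad\text{as }a\to0.
\]
Finally, $Q\in C([0,1])$ depends continuously on $a\in(0,\delta]$, and by \eqref{rayleigh} so does $\mu(a,b)$. The intermediate value theorem gives the result.
\end{proof}

If one does not wish to prescribe $m$, the second paragraph of this proof suffices: with $b=\delta$ it gives every large $m$.

From now on $a$ and $b$ are those of Lemma \ref{l:tuning}. Since $Q$ is even, the odd extension of $h$ is a smooth solution of $h''=(Q+m^2)h$ on $[-1,1]$. Hence
\[
h^*(x,y)=h(y)\cos(mx)
\]
belongs to $X$ and satisfies $\cL h^*=0$.

\subsection{One dimensionality of the kernel}\label{s:kernel}

Let $\phi\in X$ satisfy $\cL\phi=0$. Expand it as $\phi=\sum_n\phi_n(y)\cos(nx)$, where $n\in\{0,m,2m,\dots\}$. Then
\[
-\phi_n''+Q\phi_n=-n^2\phi_n,\qquad \phi_n(0)=\phi_n(1)=0.
\]
As $-m^2$ is the lowest eigenvalue and is simple, $\phi_n=0$ for $n>m$ and $\phi_m$ is a multiple of $h$. If $\phi_0$ were not zero, it would be a multiple of $v$ on $[0,1]$, and so $v(1)=0$. Lemma \ref{l:sturm} would then give $v>0$ on $(0,1)$ and $\mu\ge0$, a contradiction. So $h^*$ spans the kernel of $\cL$.

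\subsection{Codimension of the image}

The Laplacian is an isomorphism from $X$ onto $Y$, and multiplication by $Q$ is compact from $X$ to $Y$. Thus $\cL$ is a Fredholm operator of index zero, and its image has codimension one.

\subsection{The transversality property}\label{s:transversality}

For every $\phi\in X$, integration by parts gives $\int_\Omega h^*\cL\phi=\int_\Omega\phi\,\cL h^*=0$. On the other hand, by \eqref{linearization},
\[
\int_\Omega h^*\,\pa_cD_\phi F[0,c^*]h^*\,dx\,dy=-\int_\Omega\frac{U''}{(U-c^*)^2}\,(h^*)^2\,dx\,dy<0,
\]
because $U''\ge0$ everywhere, while $U''=2$ and $h>0$ on $(0,y_0-a)$. Hence $\pa_cD_\phi F[0,c^*]h^*$ is not in the image of $\cL$.

\section{The main theorem}\label{s:main}

\begin{theorem}\label{thm:branch}
Let $c_0$, $m$ and $\delta$ be as in Section \ref{s:formulation}, and let $U$ be the profile \eqref{profile} with $a,b$ given by Lemma \ref{l:tuning}. There are $\sigma_0>0$ and a branch $\bu^\sigma=(U-\pa_y\phi^\sigma,\pa_x\phi^\sigma)$, $|\sigma|<\sigma_0$, of traveling waves of \eqref{euler}--\eqref{flux}, with speeds $c^\sigma$, such that:
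\begin{enumerate}
\item $\phi^\sigma=\sigma h(y)\cos(mx)+o(\sigma)$ in $H^4(\Omega)$, and $c^\sigma\to c^*$, as $\sigma\to0$;
\item $\bu^\sigma\in C^\infty(\Omega)$;
\item for $\sigma\ne0$, the component $u_1^\sigma$ depends on $x$ and has minimal period $2\pi/m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sections \ref{s:spaces} and \ref{s:linear} verify the hypotheses of Theorem \ref{th:CR}. We obtain solutions $(\phi^\sigma,c^\sigma)$ of \eqref{semilinear} that satisfy (1). If $\phi^\sigma\in H^k(\Omega)$ with $k\ge4$, then $G(c^\sigma,y,\phi^\sigma)\in H^k(\Omega)$, and elliptic regularity gives $\phi^\sigma\in H^{k+2}(\Omega)$. This proves (2). For small $\sigma$ we have $|\phi^\sigma|<z_0$, so $\bu^\sigma$ is a traveling wave by Lemma \ref{l:G}. Finally, $u_1^\sigma$ is $2\pi/m$-periodic, and its coefficient of $\cos(mx)$ is $-\sigma h'(y)+o(\sigma)$. This is not identically zero for small $\sigma\ne0$, which proves (3).
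\end{proof}

\begin{remark}
The description by level curves in \cite[Section 10]{CL} holds for these waves too, with the smooth $\varpi$ in place of the piecewise linear profile used there. Indeed, their vorticity is $\omega^\sigma=\varpi(\eta_{c^\sigma}(y,\phi^\sigma))$. For small $\sigma$ and each $x$, the map $y\mapsto\eta_{c^\sigma}(y,\phi^\sigma(x,y))=y+\sigma\beta_{c^*}h^*+o(\sigma)$ is a diffeomorphism of $[-1,1]$. Writing its inverse as $y+f^\sigma(x,y)$, we get
\[
\omega^\sigma(x,y+f^\sigma(x,y))=\varpi(y),\qquad f^\sigma=-\sigma\beta_{c^*}h^*+o(\sigma)\quad\text{in }C^2(\Omega).
\]
\end{remark}

\subsection{Distance of the traveling wave to the Poiseuille flow}\label{s:distance}

Lemma \ref{l:tuning} gives no lower bound on $a$ or $b$, so we need estimates that are uniform in both.

\begin{theorem}\label{thm:distance}
Let $1\le s<3/2$. There is a constant $C_s$, depending only on $s$, such that the waves of Theorem \ref{thm:branch} satisfy
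\[
\lim_{\sigma\to0}\|\omega^\sigma+2y\|_{H^s(\Omega)}\le C_s\,\delta^{3/2-s},\qquad \lim_{\sigma\to0}|c^\sigma-c_0|\le4\delta.
\]
\end{theorem}

\begin{proof}
Put $g(y)=2y-U'(y)$. Then $\omega^\sigma+2y=g+\Delta\phi^\sigma$, and $\Delta\phi^\sigma\to0$ in $H^2(\Omega)$. So the two limits are $\|g\|_{H^s(\Omega)}$ and $|c^*-c_0|$.

By \eqref{profile}, $g'=2-U''$ is supported in two intervals of length at most $2\delta$, one on each side of the origin. On each of them it rises monotonically from $0$ to $2$ and then falls monotonically to $0$. Since $g(0)=0$, it follows that
\[
\|g\|_{L^\infty(\R)}\le4\delta,\qquad \|g'\|_{L^1(\R)}\le8\delta,\qquad \|g''\|_{L^1(\R)}=8.
\]
The Fourier transform of $g'$ is therefore bounded by $8\min\{\delta,|\xi|^{-1}\}$. As $1\le s<3/2$, this gives
\[
\|g\|^2_{H^s(\Omega)}\lesssim\|g\|_{L^\infty}^2+\|g'\|^2_{H^{s-1}(\R)}
\lesssim\delta^2+\int_\R(1+\xi^2)^{s-1}\min\{\delta^2,\xi^{-2}\}\,d\xi\lesssim\delta^{3-2s},
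\]
with constants that depend only on $s$.

The even function $y^2-U$ has mean zero on $[-1,1]$ by \eqref{profile}, so it vanishes somewhere in $[0,1]$. Its derivative is $g$. Hence $|c_0-c^*|=|y_0^2-U(y_0)|\le4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbasic}]
Since $H^1(\Omega)$ embeds in $H^s(\Omega)$ for $s\le1$, we may assume that $s\ge1$. Choose $\delta$ so small that $C_s\delta^{3/2-s}<\epsilon$ and $4\delta<\epsilon$. By Theorems \ref{thm:branch} and \ref{thm:distance}, the wave $\bu^\sigma$ has all the required properties for every sufficiently small $\sigma\ne0$.
\end{proof}

\end{document}
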